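\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[A short proof of Zagier's rank three examples]
{A Short Proof of Zagier's Rank Three Examples for Nahm's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier listed twelve sets of rank three Nahm sums that appeared to be modular, and Wang confirmed the list by expressing each sum as an infinite product. We give a short proof of all of these identities, assuming only the $q$-binomial theorem and the Jacobi triple product identity. A single classical summation, which we prove, supplies the three tools that are needed: the Durfee rectangle identity, a reduction of the rank, and the Bailey chain. The proof uses no contour integral and no computer calculation, and it takes no identity of Rogers--Ramanujan type for granted.
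\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The Rogers--Ramanujan identities \cite{Rogers}
\begin{align}\label{RR}
\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty},\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}
\end{align}
show that two simple $q$-hypergeometric series are modular up to powers of $q$. We write $q^a=e^{2\pi ia\tau}$ with $\operatorname{Im}\tau>0$, and
\[
(x;q)_n:=\prod_{k=0}^{n-1}(1-xq^k),\qquad (x_1,\dots,x_m;q)_n:=(x_1;q)_n\cdots(x_m;q)_n
\]
for $0\leq n\leq\infty$. The base is omitted when it is $q$, and $1/(q)_n:=0$ for $n<0$.

Nahm's problem asks for which rational data, consisting of a positive definite symmetric $r\times r$ matrix $A$, a vector $B$ and a scalar $C$, the series
\[
f_{A,B,C}(q):=\sum_{n\in(\mathbb Z_{\geq0})^r}\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q)_{n_1}\cdots(q)_{n_r}}
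\]
is modular. Zagier \cite{Zagier} solved the problem for $r=1$. For $r=3$ he found twelve sets of candidates \cite[Table 3]{Zagier}, two of which have a singular matrix, and he proved the first three. We call them Examples 1--12, as in \cite{Wang}. L.\ Wang \cite{Wang} added a vector to each of Examples 8 and 9, and established the whole list in the following explicit form.

\begin{theorem}\label{thm-main}
For every pair $(A,B)$ in Examples 1--12, the series $f_{A,B,0}(q)$ has the value given in Section \ref{sec-examples}. In particular, $f_{A,B,C}(q)$ is modular for a suitable rational $C$.
\end{theorem}

Wang's proof draws on many sources. Besides the rank one identities and those of Andrews--Gordon and Bressoud, it quotes thirteen single-sum identities, two double-sum identities and a quadruple-sum identity. It also uses Bailey's lemma, double contour integrals, a residue formula of Gasper and Rahman, and theta function identities verified by computer.

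Some of the cases have an easier explanation. Zwegers observed that a rank two Nahm sum can be lifted to an equal sum of rank three; see \cite{Lee,CRW,CW-lift}. The lift of Zagier's first rank two family is written out by Cao and Wang \cite[Section 3]{CW-lift}. Together with evaluations from \cite{Zagier,VZ}, it covers three of the five cases of Example 7. Lifting also applies at once to Example 6 and to three cases of Example 10, one of which goes back to Andrews and Askey \cite{AndrewsHJM}. Recently Hakimoglu-Brown \cite{HB} classified the modular vectors for families of matrices containing Examples 1--3 and 7, and Shi and Wang \cite{SW} treated the duals of Zagier's examples. Both papers refer to \cite{Wang} for Theorem \ref{thm-main}, and we know of no other complete proof.

Our purpose is to derive Theorem \ref{thm-main} directly from the $q$-binomial theorem and the triple product identity. The proof is built on the following form of the classical ${}_1\phi_1$ sum \cite[(II.5)]{GR}: for $d\in\mathbb Z$ and $x\in\mathbb C$,
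\begin{align}\label{key}
\sum_{k-j=d}\frac{q^{jk}\,(xq^{-j})_\infty}{(q)_j(q)_k}=\frac{(x,xq^d)_\infty}{(q)_\infty}.
\end{align}
At $x=0$ it is the Durfee rectangle identity. At $x=q^{m+1}$ it is the identity behind both Zwegers' lifting and the Bailey chain. With $x$ left free, it gives one formula for all five cases of Example 11. The only other device is the cancellation of common factors in a generating function. This is the elementary part of the constant term method of \cite{Rosengren,Wang}, and it needs no integration. We show that it also turns Examples 4 and 5 into double sums produced by the chain, apart from one case which follows from Euler's identity. This is why no list of single-sum identities is required.

Section \ref{sec-pre} proves \eqref{key}. Section \ref{sec-sums} deduces the few sum-product identities that we need, including \eqref{RR}. Section \ref{sec-examples} goes through the twelve examples.

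\section{Preliminaries}\label{sec-pre}
We assume the $q$-binomial theorem and its two special cases due to Euler \cite[Theorem 2.1 and Corollary 2.2]{Andrews},
\begin{gather}
\sum_{n\geq0}\frac{(x)_n}{(q)_n}z^n=\frac{(xz)_\infty}{(z)_\infty}\quad(|z|<1),\label{binomial}\\
\sum_{n\geq0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty}\quad(|z|<1),\qquad
\sum_{n\geq0}\frac{q^{\binom n2}z^n}{(q)_n}=(-z)_\infty,\label{Euler}
\end{gather}
and the Jacobi triple product identity \cite[Theorem 2.8]{Andrews},
\begin{align}\label{Jacobi}
\sum_{r\in\mathbb Z}(-1)^rq^{\binom r2}z^r=(z,q/z,q)_\infty.
\end{align}
Throughout the paper $p:=q^{1/2}$. The results are stated in terms of
\begin{align}
E_c&:=(-q^{c+1/2})_\infty=\sum_{n\geq0}\frac{q^{n^2/2+cn}}{(q)_n},\label{E}\\
\Pi_{s,M}=\Pi_{s,M}(q)&:=\frac{(q^s,q^{M-s},q^M;q^M)_\infty}{(q)_\infty}
=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}(-1)^rq^{M\binom{r+1}2-sr}.\label{Pi}
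\end{align}
Note that $E_{-1/2}=2E_{1/2}$ and $\Pi_{s,M}=\Pi_{M-s,M}$. For rational $s,\nu$ and positive rational $M,\alpha$, the functions
\[
q^{-\frac1{48}}E_0,\qquad q^{\frac1{24}}E_{1/2},\qquad q^{\frac{(M-2s)^2}{8M}-\frac1{24}}\Pi_{s,M},\qquad
\frac{q^{-\frac1{24}}}{(q)_\infty}\sum_{n\in\mathbb Z}q^{\alpha(n+\nu)^2/2}
\]
are quotients of eta and theta functions, and hence are modular of weight zero. So each identity of Section \ref{sec-examples} proves modularity and determines $C$.

For a power series $g(z)=\sum_{n\geq0}g_nz^n$ with positive radius of convergence, put $[z^n]g:=g_n$ and
\[
\langle g\rangle:=\sum_{n\geq0}g_nq^{n^2/2}.
\]
Expanding $1/(xz)_\infty$ by the first identity in \eqref{Euler} and summing by the second, we get
\begin{align}\label{rule}
\Big\langle\frac{g(z)}{(xz)_\infty}\Big\rangle=\sum_{n\geq0}g_nq^{n^2/2}(-xpq^n)_\infty .
\end{align}
Factors inside the brackets will be cancelled by means of the evident relations
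\begin{align}\label{split}
(z;p)_\infty=(z,pz)_\infty,\quad (z^2;q^2)_\infty=(z,-z)_\infty,\quad
(z^2)_\infty=(z;p)_\infty(-z,-pz)_\infty .
\end{align}
All multiple series below converge absolutely. For the Nahm sums this holds because $1/(q)_n$ is bounded and each quadratic form is positive at every nonzero point with nonnegative coordinates.

\begin{lemma}\label{lem-key}
For all $u,v,w\in\mathbb C$,
\begin{align}\label{transform}
\sum_{n\geq0}\frac{q^{n^2}u^n}{(q)_n}(-vpq^n,-wpq^{-n})_\infty
=(-wp)_\infty\Big\langle\frac{(-upz)_\infty}{(vz,uwz)_\infty}\Big\rangle .
\end{align}
Consequently, \eqref{key} holds.
\end{lemma}
\begin{proof}
Let $\pi_n=(w+p)(w+pq)\cdots(w+pq^{n-1})$. By \eqref{binomial} and by inspection, respectively,
\[
[z^n]\frac{(-upz)_\infty}{(uwz)_\infty}=\frac{u^n\pi_n}{(q)_n},\qquad
(-wp)_\infty\,\pi_n=q^{n^2/2}(-wpq^{-n})_\infty .
\]
So \eqref{transform} is an instance of \eqref{rule}.

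For $d\geq0$ take $u=q^d$, $v=-up$ and $w=-x/p$. The left side of \eqref{transform} is then $(q)_\infty$ times that of \eqref{key}, and the right side is $(x)_\infty\langle1/(uwz)_\infty\rangle=(x,xq^d)_\infty$. The case $d<0$ follows because \eqref{key} is unchanged by $(j,k,d,x)\mapsto(k,j,-d,xq^d)$.
\end{proof}

For every integer $l$ we have $(q^{l+1})_\infty=(q)_\infty/(q)_l$. Hence the cases $x=0$ and $(x,d)=(q^{m+1},n-m)$ of \eqref{key} read
\begin{align}
\sum_{k-j=d}\frac{q^{jk}}{(q)_j(q)_k}&=\frac1{(q)_\infty},\label{Durfee}\\
\sum_{i+j=m,\ i+k=n}\frac{q^{jk}}{(q)_i(q)_j(q)_k}&=\frac1{(q)_m(q)_n}.\label{lift}
\end{align}

\section{Sum-product identities}\label{sec-sums}
The method of this section is the Bailey chain \cite{AndrewsPJM,Bressoud1983,Paule}, written with bilateral sums as in \cite{DJK}. For $n\geq0$, $M>0$ and $\e\in\{0,1\}$, define the finite sum
\[
P_n^\e(s,M):=\sum_{r\in\mathbb Z}\frac{(-1)^rq^{M\binom{r+1}2-sr}}{(q)_{n-r}(q)_{n+r+\e}} .
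\]

\begin{lemma}\label{lem-chain}
Put $s'=s+1-\e$. Then
\begin{align}
\sum_{n\geq0}q^{n^2+\e n}(xq^{-n})_\infty P_n^\e(s,M)
&=\sum_{r\in\mathbb Z}(-1)^rq^{(M+2)\binom{r+1}2-s'r}\,\frac{(xq^{-r},xq^{r+\e})_\infty}{(q)_\infty},\label{step-x}\\
\sum_{n\geq0}\frac{q^{n^2+\e n}}{(q)_{N-n}}P_n^\e(s,M)&=P_N^\e(s',M+2),\label{step}\\
\sum_{n\geq0}q^{n^2+\e n}P_n^\e(s,M)&=\Pi_{s',M+2},\label{last}\\
P_n^0(1,M)&=P_n^1(1,M).\label{switch}
\end{align}
\end{lemma}
\begin{proof}
Since $(xq^{-n})_\infty=O(K^n|q|^{-n^2/2})$ for some $K$, we may sum first over $n$ on the left of \eqref{step-x}. With $j=n-r$ and $k=n+r+\e$ we have $n^2+\e n=jk+r^2+\e r$. Now \eqref{key}, with $d=2r+\e$ and $xq^{-r}$ in place of $x$, gives \eqref{step-x}. The next two formulas are its cases $x=q^{N+1}$ and $x=0$. Finally,
\[
P_n^1(1,M)-P_n^0(1,M)=q^{n+1}\sum_{r\in\mathbb Z}\frac{(-1)^rq^{M\binom{r+1}2}}{(q)_{n-r}(q)_{n+r+1}},
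\]
and here the terms $r$ and $-1-r$ cancel.
\end{proof}

The passage \eqref{switch} between the two values of $\e$ comes from \cite[Section 3]{ASW}; the argument just given appears for $M=5$ in \cite[Section 3]{Wang}. We start the chain from the following classical Bailey pairs (cf.\ \cite{Slater}).

\begin{lemma}\label{lem-seed}
For $\e\in\{0,1\}$,
\[
P_n^\e(1,3)=\frac1{(q)_n},\qquad P_n^\e(1,2)=\frac1{(q^2;q^2)_n},\qquad
P_n^\e(\tfrac32-\e,2)=\frac1{(q)_n(-p)_{n+\e}} .
\]
\end{lemma}
\begin{proof}
Multiplying the expansions \eqref{Euler}, we find
\begin{align}
[z^{2n}]\frac{(q^{-n}z)_\infty}{(z)_\infty}&=(-1)^nq^{-\binom{n+1}2}P_n^0(1,1),\label{coef-1}\\
[z^{2n+\e}](q^\sigma z,-z)_\infty&=(-q^\sigma)^nq^{n^2-n+\e n}P_n^\e(\sigma+1-\e,2).\label{coef-2}
\end{align}
By \eqref{binomial}, the left side of \eqref{coef-1} is $(q^{-n})_{2n}/(q)_{2n}=\delta_{n,0}$. So $P_n^1(1,1)=\delta_{n,0}$ by \eqref{switch}, and the first formula follows from \eqref{step} and \eqref{switch}.

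For $\sigma=\e=0$, the product in \eqref{coef-2} is $(z^2;q^2)_\infty$, and the coefficient is $(-1)^nq^{n^2-n}/(q^2;q^2)_n$. With \eqref{switch} this gives the second formula. For $\sigma=\frac12$ the product is $(-z;-p)_\infty$, and \eqref{Euler} in base $-p$ shows that the coefficient is
\[
\frac{(-p)^{\binom{2n+\e}2}}{(-p;-p)_{2n+\e}}=\frac{(-p)^nq^{n^2-n+\e n}}{(q)_n(-p)_{n+\e}} .
\]
This gives the third.
\end{proof}

Identity \eqref{AGB} below is the Andrews--Gordon identity \cite{Andrews1974} when $d=1$ and Bressoud's identity \cite{Bressoud1980} when $d=2$. Identity \eqref{half} is equivalent to \cite[Theorem 3.1]{Wang}.

\begin{theorem}
For $d\in\{1,2\}$, $\e\in\{0,1\}$ and integers $\ell\geq1$, $1\leq s\leq\ell+1$,
\begin{align}
\sum_{n_1\geq\dots\geq n_\ell\geq0}
\frac{q^{n_1^2+\dots+n_\ell^2+n_s+\dots+n_\ell}}{(q)_{n_1-n_2}\cdots(q)_{n_{\ell-1}-n_\ell}(q^d;q^d)_{n_\ell}}&=\Pi_{s,2\ell+4-d},\label{AGB}\\
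\sum_{n\geq i\geq0}\frac{q^{n^2+i^2+\e(n+i)}}{(q)_{n-i}(q)_i(-p)_{i+\e}}&=\Pi_{7/2-3\e,\,6}.\label{half}
\end{align}
\end{theorem}
\begin{proof}
Write $1/(q^d;q^d)_{n_\ell}=P^1_{n_\ell}(1,4-d)$. Sum over $n_\ell,\dots,n_2$ by \eqref{step} and over $n_1$ by \eqref{last}, using $\e=1$ for $n_\ell,\dots,n_s$. These sums keep the first parameter equal to $1$, so \eqref{switch} lets us use $\e=0$ for the remaining $s-1$ sums, which raise it to $s$. Each of the $\ell$ sums adds $2$ to $M$. This proves \eqref{AGB}. For \eqref{half}, apply \eqref{step} and then \eqref{last} to $P_i^\e(\frac32-\e,2)$.
\end{proof}

Several examples will be reduced to the series
\[
D(x,y;q):=\sum_{i,j\geq0}\frac{q^{(i+j)^2+i^2}x^iy^j}{(q^2;q^2)_i(q)_j}.
\]
By \eqref{Euler}, and because $(i+j)^2+i^2=\frac12(2i+j)^2+\frac12j^2$, we have for $d\in\{1,2\}$
\begin{align}
\Big\langle\frac{(-xpz)_\infty}{(yz;p)_\infty}\Big\rangle&=D(x,y;p),\label{D-p}\\
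\Big\langle\frac{(-ypz)_\infty}{(xz^2;q^d)_\infty}\Big\rangle&=\sum_{i,j\geq0}\frac{q^{(i+j)^2+i^2}x^iy^j}{(q^d;q^d)_i(q)_j}.\label{D-q}
\end{align}

\begin{corollary}\label{cor-D}
The series $D$ takes the values
\begin{gather*}
D(0,1;q)=\Pi_{2,5},\qquad D(0,q;q)=\Pi_{1,5},\\
D(1,1;q)=\Pi_{3,6},\qquad D(q^2,q;q)=\Pi_{1,6},\qquad D(qy^2,y;q)=(-qy)_\infty .
\end{gather*}
\end{corollary}
\begin{proof}
The first two are \eqref{AGB} with $\ell=d=1$, that is, \eqref{RR}. The next two are \eqref{AGB} with $\ell=d=2$. For the last, which is due to Cao and Wang \cite{CW-multi}, formulas \eqref{D-q}, \eqref{split} and \eqref{rule} give $D(qy^2,y;q)=\langle1/(ypz)_\infty\rangle=(-qy)_\infty$.
\end{proof}

\section{Identities for Zagier's rank three examples}\label{sec-examples}
In each example we specify $A$ by the form $Q=\frac12n^{\mathrm T}An$, where $n=(i,j,k)^{\mathrm T}$. For $B=(a,b,c)^{\mathrm T}$ we put $u=q^a$, $v=q^b$, $w=q^c$ and
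\[
f=f(a,b,c):=f_{A,B,0}(q)=\sum_{i,j,k\geq0}\frac{q^{Q}u^iv^jw^k}{(q)_i(q)_j(q)_k}.
\]
In Examples 5, 7 and 10 we have $f(a,b,c)=f(a,c,b)$, so one vector from each such pair suffices. Where possible we begin, as Wang does, by summing over an index with \eqref{Euler}.

In \cite{Wang} the variable $q$ is often replaced by a power of $q$, and many products are written with $J_m=(q^m;q^m)_\infty$ and $J_{s,m}=(q^s,q^{m-s},q^m;q^m)_\infty$. The two notations are related by
\[
E_{1/2}=\frac{J_2}{J_1},\quad E_0=\frac{J_1^2}{J_{1/2}J_2},\quad \Pi_{s,M}=\frac{J_{s,M}}{J_1},\quad
\Pi_{3,6}=\frac{J_3^2}{J_1J_6},\quad \Pi_{1,6}=\frac{J_6^2}{J_2J_3}.
\]

\subsection{Examples 1--3.}
Here $Q=\frac\alpha2(hi+j-k)^2+jk+\frac\gamma2i^2$, where $\alpha\in\mathbb Q_{>0}$, $h\in\mathbb Z$, and $\gamma=1,2,\frac12$, respectively.

\begin{theorem}\label{thm-123}
For $\nu\in\mathbb Q$,
\[
f(\alpha\nu h+\beta,\alpha\nu,-\alpha\nu)=\frac{f_{\gamma,\beta,0}(q)}{(q)_\infty}\sum_{n\in\mathbb Z}q^{\alpha n^2/2+\alpha\nu n}.
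\]
The rank one factors are $f_{1,\beta,0}=E_\beta$ for $\beta\in\{0,\pm\frac12\}$, and
\[
f_{2,\e,0}=\Pi_{2-\e,5},\qquad f_{1/2,\e/2,0}=\frac{\Pi_{2-\e,5}(q^{1/4})}{E_0E_{1/2}}\qquad(\e=0,1).
\]
\end{theorem}
\begin{proof}
For the first formula we follow Zagier. With $n=hi+j-k$, the exponent of $q$ is $\frac\alpha2n^2+\alpha\nu n+jk+\frac\gamma2i^2+\beta i$. Fix $i$ and $n$ and apply \eqref{Durfee}.

The factors with $\gamma=1,2$ are \eqref{E} and \eqref{RR}. For $\gamma=\frac12$, formulas \eqref{D-p}, \eqref{split} and \eqref{rule} give
\[
\Pi_{2-\e,5}(p)=D(0,p^\e;p)=\Big\langle\frac1{(q^\e z,pz)_\infty}\Big\rangle
=(-q)_\infty\sum_{n\geq0}\frac{q^{n^2/2+\e n}}{(q^2;q^2)_n}.
\]
Now replace $q$ by $q^{1/2}$ and note that $(-p;p)_\infty=E_0E_{1/2}$.
\end{proof}

\begin{rem}
Theorem \ref{thm-123} corrects two slips in the arXiv version of \cite{Wang}. Theorems 4.1--4.3 there are printed with $q^{\nu^2}$ in place of $q^{\alpha\nu^2/2}$ and without the shift $\nu$ in the theta series. Also, the two products in Theorem 4.3 are interchanged.
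\end{rem}

\subsection{Example 4.}
Here $Q=i^2+\frac12j^2+\frac12k^2+ij-ik$.

\begin{theorem}
We have $f(0,-\hf,-\hf)=6E_{1/2}^3$ and
\begin{alignat*}{2}
f(0,0,\hf)&=E_{1/2}\Pi_{3,6}(p),&\qquad f(0,\hf,0)&=E_0\Pi_{3,6}(p),\\
f(1,\hf,0)&=E_0\Pi_{1,6}(p),& f(1,1,-\hf)&=2E_{1/2}\Pi_{1,6}(p).
\end{alignat*}
\end{theorem}
\begin{proof}
Summing over $j$ and $k$ turns $f$ into the left side of \eqref{transform}. For the four displayed vectors we have $\{v,uw\}=\{y,yp\}$, where $(u,y)=(1,1)$ in the first row and $(u,y)=(p^2,p)$ in the second. Then $(vz,uwz)_\infty=(yz;p)_\infty$, so $f=E_cD(u,y;p)$ by \eqref{D-p}, and Corollary \ref{cor-D} applies.

For the remaining vector, $(-q^n,-q^{-n})_\infty=2E_{1/2}^2\,q^{-\binom{n+1}2}(1+q^n)$. Hence $f=2E_{1/2}^2(E_{-1/2}+E_{1/2})=6E_{1/2}^3$.
\end{proof}

\subsection{Example 5.}
Here $Q=i^2+\frac12j^2+\frac12k^2+ij+ik$.

\begin{theorem}
We have
\[
f(0,0,\hf)=\Pi_{3,7}(p),\qquad f(1,0,\hf)=\Pi_{2,7}(p),\qquad f(1,\hf,1)=\Pi_{1,7}(p).
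\]
\end{theorem}
\begin{proof}
In each case $c=b+\frac12$. Replace $q$ by $q^2$, put $x=q^{2a}$ and $y=q^{2b}$, and sum over $j$ and $k$. By \eqref{rule} and \eqref{split} the result is
\[
\sum_{i\geq0}\frac{q^{2i^2}x^i}{(q^2;q^2)_i}(-yq^{2i+1})_\infty
=\Big\langle\frac1{(xz^2;q^2)_\infty(ypz)_\infty}\Big\rangle
=\Big\langle\frac{(-ypz)_\infty}{(xz^2,qy^2z^2;q^2)_\infty}\Big\rangle .
\]
The last denominator equals $(tz^2)_\infty$, where $(t,y)=(1,1),(q,1),(q^2,q)$ in the three cases. By \eqref{D-q} we obtain the sums \eqref{AGB} with $\ell=2$, $d=1$ and $s=3,2,1$.
\end{proof}

\subsection{Example 6.}
Here $Q=(i+j)^2+\frac12(i+k)^2+jk$.

\begin{theorem}
For $b\in\{0,1\}$ and $c\in\{0,\pm\frac12\}$ we have $f(b+c,b,c)=E_c\Pi_{2-b,5}$.
\end{theorem}
\begin{proof}
Fix $m=i+j$ and $n=i+k$. By \eqref{lift},
\[
f(b+c,b,c)=\sum_{m\geq0}\frac{q^{m^2+bm}}{(q)_m}\sum_{n\geq0}\frac{q^{n^2/2+cn}}{(q)_n}=\Pi_{2-b,5}E_c.\qedhere
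\]
\end{proof}

\subsection{Example 7.}
Here $Q=i^2+j^2+k^2+ij+ik$.

\begin{theorem}
For $\nu\in\mathbb Q$,
\begin{gather*}
f(0,\nu,-\nu)=\frac{(-q^{1+\nu},-q^{1-\nu},q^2;q^2)_\infty}{(q)_\infty},\qquad
f(1,1,0)=\frac{(q^4;q^4)_\infty^2}{(q)_\infty(q^2;q^2)_\infty},\\
f(\hf,0,1)=\Pi_{1,6}(p),\qquad f(-\hf,0,0)=\Pi_{3,6}(p),\qquad f(-1,-\hf,-\hf)=2E_0E_{1/2}.
\end{gather*}
\end{theorem}
\begin{proof}
With $m=i+j$ and $n=i+k$ we have $Q=(m-n)^2+mn+jk$. So \eqref{lift} gives
\[
G(b,c):=f(b+c,b,c)=\sum_{m,n\geq0}\frac{q^{(m-n)^2+mn+bm+cn}}{(q)_m(q)_n}.
\]
By \eqref{Durfee}, $G(\nu,-\nu)=\sum_{r\in\mathbb Z}q^{r^2+\nu r}/(q)_\infty$, and \eqref{Jacobi} gives the first identity. In $G(-1,1)-G(0,1)$, cancel the factor $1-q^m$ and replace $m$ by $m+1$. The result is $G(1,0)$. Since $G(0,1)=G(1,0)$, we get $G(1,0)=\frac12G(-1,1)$, which is the second identity.

For the other three, write $2Q=(i+j+k)^2+i^2+(j-k)^2$ and use \eqref{lift} in the opposite direction:
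\[
\frac1{(q)_j(q)_k}=\sum_{l+m=j,\ l+n=k}\frac{q^{mn}}{(q)_l(q)_m(q)_n}.
\]
As $2(Q+mn)=(i+m+n+2l)^2+i^2+m^2+n^2$, it follows from \eqref{Euler} that
\begin{align}\label{ex7}
f=\Big\langle\frac{(-upz,-vpz,-wpz)_\infty}{(vwz^2)_\infty}\Big\rangle .
\end{align}
The three vectors satisfy $vw=y^2$ and $\{up,vp\}=\{y,yp\}$, with $(w,y)=(p^2,p)$, $(1,1)$ and $(p^{-1},p^{-1})$, respectively. By \eqref{split} and \eqref{D-p} we get $f=D(w,y;p)$. Corollary \ref{cor-D} gives the values $\Pi_{1,6}(p)$, $\Pi_{3,6}(p)$ and $(-1;p)_\infty=2E_0E_{1/2}$.
\end{proof}

\begin{rem}
The first half of this proof is the lifting argument mentioned in the introduction. An integral form of \eqref{ex7} is obtained in \cite{Wang} from a double contour integral and the $q$-Gauss sum.
\end{rem}

\subsection{Example 8.}
Here $Q=(i+j)^2+i^2+\frac12k^2+ik$.

\begin{theorem}
We have $f(2b+1,b,\hf)=E_{1/2}E_{b+1/2}$ for $b\in\{-1,-\frac12,0\}$, and
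\begin{alignat*}{2}
f(0,0,\hf)&=E_{1/2}\Pi_{3,6},&\qquad f(2,1,\hf)&=E_{1/2}\Pi_{1,6},\\
f(0,0,0)&=E_0\Pi_{5/2,6},& f(2,1,1)&=E_0\Pi_{1/2,6}.
\end{alignat*}
\end{theorem}
\begin{proof}
The sum over $k$ is $E_{c+i}$. If $c=\frac12$, it equals $E_{1/2}/(-q)_i$. Then $f=E_{1/2}D(u,v;q)$, and Corollary \ref{cor-D} applies. If $(a,b,c)=(2\e,\e,\e)$ with $\e\in\{0,1\}$, it equals $E_0/(-p)_{i+\e}$, and $f$ is $E_0$ times the sum \eqref{half}.
\end{proof}

\subsection{Example 9.}
Here $Q=(i+j+k)^2+(i+j)^2+i^2$.

\begin{theorem}
We have
\[
f(0,0,0)=\Pi_{4,9},\quad f(1,0,0)=\Pi_{3,9},\quad f(2,1,0)=\Pi_{2,9},\quad f(3,2,1)=\Pi_{1,9}.
\]
\end{theorem}
\begin{proof}
This is \eqref{AGB} with $\ell=3$, $d=1$ and $(n_1,n_2,n_3)=(i+j+k,i+j,i)$.
\end{proof}

\subsection{Example 10.}
Here $Q=(i+j)^2+(i+k)^2+jk$.

\begin{theorem}
We have $f(b+c,b,c)=\Pi_{2-b,5}\Pi_{2-c,5}$ for $b,c\in\{0,1\}$, and
\[
f(0,-\hf,0)=\Pi_{2,5}(p),\qquad f(1,\hf,0)=\Pi_{1,5}(p).
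\]
\end{theorem}
\begin{proof}
As in Example 6, \eqref{lift} shows that $f(b+c,b,c)=f_{2,b,0}(q)f_{2,c,0}(q)$, which proves the first formula. For the other two we use Wang's cancellation. We have $2Q=(2i+j+k)^2+j^2+k^2$, and the vectors satisfy $u=y^2$ and $\{vp,wp\}=\{y,yp\}$, with $y=1$ and $y=p$. By \eqref{split} and \eqref{D-p},
\[
f=\Big\langle\frac{(-vpz,-wpz)_\infty}{(uz^2)_\infty}\Big\rangle=\Big\langle\frac1{(yz;p)_\infty}\Big\rangle=D(0,y;p).\qedhere
\]
\end{proof}

\subsection{Example 11.}
Here $Q=(i+j)^2+i^2+\frac12k^2-(i+j)k$.

\begin{theorem}
We have
\begin{gather*}
f(0,0,0)=E_0^2\Pi_{5/2,6},\qquad f(1,0,0)=E_0^2\Pi_{3/2,6},\qquad f(2,1,-\hf)=2E_{1/2}^2\Pi_{1,6},\\
f(0,0,\hf)=E_{1/2}^2\Pi_{3,6},\qquad f(2,1,0)=E_0^2\Pi_{1/2,6}.
\end{gather*}
\end{theorem}
\begin{proof}
Put $\delta=a-b$, so that $b,\delta\in\{0,1\}$ and $b\leq\delta$. Summing over $k$ and setting $n=i+j$, we get
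\[
f=\sum_{n\geq0}q^{n^2+bn}E_{c-n}\sum_{i\geq0}\frac{q^{i^2+\delta i}}{(q)_{n-i}(q)_i}.
\]
By Lemma \ref{lem-seed} and \eqref{step}, the inner sum is $P_n^\delta(2-\delta,5)$. This equals $P_n^b(2-\delta,5)$, either trivially or by \eqref{switch}. Now \eqref{step-x} with $\e=b$ and $x=-q^{c+1/2}$ gives
\[
f=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}(-1)^rq^{7\binom{r+1}2-(3-a)r}E_{c-r}E_{r+b+c}.
\]
By \eqref{Jacobi}, $(q)_\infty E_tE_{-t}=\sum_{n\in\mathbb Z}q^{n^2/2+tn}$, and a shift of $n$ shows that $E_{c-r}E_{r-c}=q^{cr-r^2/2}E_cE_{-c}$. Therefore
\begin{align}\label{ex11}
f=\frac{E_cE_{-c}}{(q)_\infty}\sum_{r\in\mathbb Z}(-1)^rq^{3r^2+(a+c+1/2)r}\,\frac{E_{r+b+c}}{E_{r-c}}.
\end{align}
The first three vectors have $b+2c=0$. The last quotient is then $1$, and $f=E_cE_{-c}\Pi_{5/2-a-c,\,6}$ by \eqref{Pi}. For the other two vectors the sums in \eqref{ex11} are
\begin{align*}
\sum_{r\in\mathbb Z}\frac{(-1)^rq^{3r^2+r}}{1+q^r}&=\frac12\sum_{r\in\mathbb Z}(-1)^rq^{3r^2},\\
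\sum_{r\in\mathbb Z}\frac{(-1)^rq^{3r^2+5r/2}}{1+q^{r+1/2}}&=\sum_{r\geq0}(-1)^rq^{3r^2+5r/2}(1-q^{r+1/2})=\sum_{r\in\mathbb Z}(-1)^rq^{3r^2+5r/2}.
\end{align*}
Here $r$ has been paired with $-r$ in the first line and with $-1-r$ in the second. Again \eqref{Pi} gives the stated products.
\end{proof}

\subsection{Example 12.}
Here $Q=(2i+j)^2+\frac12j^2+\frac12k^2+ik$.

\begin{theorem}
We have
\[
f(0,-\hf,\hf)=E_{1/2}\Pi_{2,5},\qquad f(2,\hf,\hf)=E_{1/2}\Pi_{1,5}.
\]
\end{theorem}
\begin{proof}
This is Wang's argument with the integral removed. We have $u=y^2$ and $vp=y$, with $y=1$ and $y=q$. The sum over $k$ is $E_{1/2}/(-q)_i$. Collecting the terms with $2i+j=n$ and using \eqref{split}, we obtain
\[
f=E_{1/2}\sum_{n\geq0}q^{n^2}[z^n]\frac{(-yz)_\infty}{(y^2z^2;q^2)_\infty}
=E_{1/2}\sum_{n\geq0}\frac{q^{n^2}y^n}{(q)_n}.
\]
Now apply \eqref{RR}.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

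\end{document}
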